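\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\defn}[1]{\emph{#1}}

\title{Distances in associahedra above the trivial bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two vertices of a graph associahedron that differ by $h$ tubes are at distance $h+e$ for some $e \ge 0$, called their excess. For the classical $n$-dimensional associahedron, computing the distance is the NP-hard rotation distance problem. We show that a geodesic can be found in time $2^{O(e)} + n^{O(1)}$, and that the excess itself can be approximated within a constant factor in polynomial time. Both results come from a structure theorem which determines the excess of every pair of triangulations up to a constant factor. For arbitrary graph associahedra, we compute geodesics of bounded excess in polynomial time.

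\medskip
\noindent
{\sc keywords.}
Graph associahedron, rotation distance, fixed-parameter tractability, approximation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The $n$-dimensional \defn{associahedron} has one vertex for each triangulation of a convex $(n+3)$-gon and one edge for each flip. It is the case of the path in the family of \defn{graph associahedra} of M.~Carr and S.~Devadoss~\cite{CD06}. Its diameter was determined by D.~Sleator, R.~Tarjan and W.~Thurston~\cite{STT88} and by L.~Pournin~\cite{Pou14}. For arbitrary graphs, the study of diameters and geodesics was started by T.~Manneville and V.~Pilaud~\cite{MP15} and continued in~\cite{CLP18, CPV22}.

This paper is about the distance~$d(T,T')$ between two given vertices. For general graph associahedra, computing it is NP-hard~\cite{IKK+23} and fixed-parameter tractable with respect to~$d$~\cite{CSSV25}. For the classical associahedron, $d$ is the \defn{rotation distance} between binary trees. Its complexity was asked by K.~Culik and D.~Wood in 1982~\cite{CW82}, and J.~Dorfer recently proved that it is NP-hard~\cite{Dor26}.

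A flip changes a single diagonal (or tube), so $d(T,T')$ is at least $h(T,T') := |T \ssm T'|$. The whole difficulty lies in the \defn{excess}
\[
\ex(T,T') := d(T,T') - h(T,T').
\]
For triangulations $0 \le \ex \le h$, which gives a $2$-approximation of the distance~\cite{CS10}. Better ratios for special triangulations appear in~\cite{LZ98}. However, a fixed ratio for~$d$ gives no control on the excess when it is much smaller than~$h$. Exact algorithms parameterized by~$d$ were developed from~\cite{CS09, Luc10} to the $O(3.82^d)$ algorithm of H.~Li and G.~Xia~\cite{LX25}. But $d \ge n$ once the common diagonals are removed, so these bounds are exponential in the size of what remains, however small the excess. About the excess~$e$ itself, it is known that $e = 0$ can be tested in linear time~\cite{LX25}, and the greedy rule of~\cite[Lem.~3]{STT88} gives a search in time~$n^{O(e+1)}$.

In Section~\ref{sec:exact}, we show that the rotation distance is tractable above its trivial bound, in the sense of~\cite{MR99}.

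\begin{theorem}
\label{theo:exact}
A geodesic between two triangulations of a convex $(n+3)$-gon with excess~$e$ can be computed in time $2^{O(e)} + n^{O(1)}$.
\end{theorem}

We also reduce the question whether $\ex \le k$ to an instance with $O(k^2)$ vertices. In Section~\ref{sec:approximation}, we approximate the excess.

\begin{theorem}
\label{theo:approximation}
There is a deterministic polynomial-time algorithm which, given two triangulations at distance $h+e$ that differ by $h$ diagonals, joins them by a path of length at most $h + 172\,e$.
\end{theorem}

The constant is not optimized. Both theorems come from a description of the excess. Any pair of triangulations splits into \defn{prime} pairs, over which the excess is additive. In a prime pair, delete the vertices incident to exactly one diagonal of each triangulation. What remains is the \defn{core}. The maximal arcs of deleted vertices, weighted by their sizes, are the nodes of a directed \defn{conflict graph}.

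\begin{theorem}
\label{theo:structure}
Let $(T,T')$ be a prime pair with at least five vertices. Let $N$ be the number of vertices of its core, and $\tau$ the least weight of a set meeting all directed cycles of its conflict graph. Then
\[
\max(N/7, \, \tau) \le \ex(T,T') \le 24N + \tau.
\]
Moreover, $\tau$ can be approximated within a factor~$4$ in polynomial time.
\end{theorem}

The closest earlier work is~\cite{Dor26}. Adapting tools of~\cite{BKUV25} for non-crossing spanning trees, it introduces the conflict graph and uses it to estimate the distance between triangulations in which very long fans have been inserted. We show that this graph governs \emph{every} pair, with an error linear in the size of the core, and that its feedback problem reduces to a minimum cut and to planar instances.

Finally, Section~\ref{sec:graphs} gives a weaker form of Theorem~\ref{theo:exact} for all graphs.

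\begin{theorem}
\label{theo:graphs}
For any connected graph on $n+1 \ge 3$ vertices, a geodesic between two maximal tubings with excess~$e$ can be computed in time $n^{O(e+1)}$.
\end{theorem}

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Triangulations and flips}

Let $P$ be a convex $(n+3)$-gon. A triangulation of~$P$ is a set of $n$ non-crossing diagonals. Its \defn{edges} are these diagonals and the \defn{sides} of~$P$, and it has $n+1$ triangles. An \defn{arc} is a set of consecutive vertices of~$P$. A \defn{path} is any sequence of flips. A flip \defn{touches} a side of~$P$ if it changes the triangle on that side, that is, if its quadrilateral contains both ends of the side. We use two classical facts.

\begin{lemma}
\label{lem:classical}
Let $T$ and $T'$ be triangulations of~$P$.
\begin{enumerate}[(i)]
\item One can compute in polynomial time a path from $T$ to~$T'$ of length at most $2h(T,T')$ that flips no common diagonal of $T$ and~$T'$ \cite{CW82, CS10}.
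\item No geodesic from $T$ to $T'$ flips a common diagonal of $T$ and~$T'$ \cite[Lem.~3]{STT88}.
\end{enumerate}
\end{lemma}

For~(i), flip both triangulations to the same fan in each region bounded by common diagonals.

\subsection{Contractions}

Let $U$ be an arc that misses at least two vertices of~$P$. To \defn{contract}~$U$, merge it into one vertex and discard the triangles with two or more vertices in~$U$. This sends triangulations to triangulations. A flip is sent to a flip if its quadrilateral has at most one vertex in~$U$, and disappears otherwise. These statements are clear when $U$ is a side, which is the operation used in~\cite{Pou14}, and follow in general by iteration. In particular, contracting a side shortens a path by the number of flips that touch it.

\subsection{Prime pairs}

Let $\Sigma$ be the graph formed by all edges of $T$ and~$T'$. The pair $(T,T')$ is \defn{prime} if $T$ and $T'$ have no common diagonal and every $3$-cycle of~$\Sigma$ is a triangle of~$T$ or of~$T'$. The first case of the next statement is in~\cite{STT88}. The second is the counterpart for flips of the additivity of tetrahedral fillings under connected sums~\cite{DEW25}.

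\begin{proposition}
\label{prop:split}
A pair $(T,T')$ which is not prime splits into two pairs $(T_1,T_1')$ and $(T_2,T_2')$ on smaller polygons, so that both $d$ and $h$ are additive. Any paths for these two pairs concatenate into a path from $T$ to~$T'$.
\end{proposition}

\begin{proof}
Suppose first that $xy$ is a common diagonal, and let $I$ and $O$ be the two arcs strictly between $x$ and~$y$. Restrict $T$ and $T'$ to the polygons $I \cup \{x,y\}$ and $O \cup \{x,y\}$. Clearly $h$ is additive and paths concatenate. The two pairs are also obtained by contracting $O \cup \{x\}$ and $I \cup \{y\}$ respectively. No flip survives both contractions, so $d$ is additive.

Suppose now that there is no common diagonal, and that a $3$-cycle $xyz$ of $\Sigma$ is a triangle of neither $T$ nor~$T'$. Exchanging $T$ and $T'$ if necessary, we may assume that $xy$ is a diagonal of~$T$ while $xz$ and $yz$ are edges of~$T'$. Define $I$ and $O$ as before, with $z \in I$. Then $I \ne \{z\}$, as otherwise $xyz$ would be a triangle of~$T$. Consider the smaller polygons $P_1 = I \cup \{x,y\}$ and $P_2 = O \cup \{x,y,z\}$.

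Let $T_1$ be the restriction of $T$ to~$P_1$, and let $T_2'$ be the restriction of $T'$ to~$P_2$. Let $T_2$ consist of $xyz$ and the triangles of $T$ outside~$P_1$. Let $T_1'$ consist of $xyz$ and the triangles of $T'$ outside~$P_2$. The diagonals of $T_1$ and $T_2$ partition those of~$T$, and likewise for~$T'$, so $h$ is additive. Starting from~$T$, a path from $T_1$ to~$T_1'$ creates the triangle $xyz$, after which a path from $T_2$ to~$T_2'$ reaches~$T'$. Conversely, contracting $O \cup \{x\}$ gives $(T_1,T_1')$, and contracting $I$ gives $(T_2,T_2')$. A quadrilateral has two vertices in $O \cup \{x\}$ or two vertices in~$I$. So again no flip survives both contractions, and $d$ is additive.
\end{proof}

Repeating this splitting produces at most $n+1$ prime pairs in polynomial time. Those with $n \le 1$ have excess~$0$. For the others we need one observation.

\begin{lemma}
\label{lem:K4}
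If $(T,T')$ is prime and $n \ge 2$, then $\Sigma$ has no four pairwise adjacent vertices.
\end{lemma}

\begin{proof}
Let $p,q,r,s$ be such vertices in cyclic order, say with $pr \in T$ and $qs \in T'$. By primality, $pqr$ and $prs$ are triangles of~$T$, while $pqs$ and $qrs$ are triangles of~$T'$. Thus $pq$, $qr$, $rs$ and $sp$ are edges of both triangulations. They are therefore sides of~$P$, and $n = 1$.
\end{proof}

\section{Exact distance}
\label{sec:exact}

Throughout this section, $T$ and $T'$ have no common diagonal and $n \ge 2$.

\subsection{Double fans and the core}
\label{subsec:core}

A \defn{fan vertex} is a vertex incident to exactly one diagonal of~$T$ and exactly one diagonal of~$T'$. A \defn{double fan} is a maximal arc $f = \{x_1, \dots, x_w\}$ of fan vertices, and its \defn{weight} is $w_f := w$. Let $F$ be the set of double fans, and write $w(S) := \sum_{f \in S} w_f$ for $S \subseteq F$.

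Since $T$ has two ears, the vertices $x_0$ and $x_{w+1}$ next to~$f$ exist and are distinct. We call $x_0x_1, \dots, x_wx_{w+1}$ the \defn{sides of~$f$}. The two triangles of $T$ at a fan vertex have the same apex. Hence the triangles of $T$ on the sides of~$f$ have a common apex~$a_f$, and those of $T'$ have a common apex~$b_f \ne a_f$. Neither apex is among $x_0, \dots, x_{w+1}$. Neither is a fan vertex: if $x_1a_f$ were the only diagonal of~$T$ at~$a_f$, then $a_fx_0$ and $a_fx_2$ would be sides and $P$ would be a quadrilateral.

Delete all fan vertices. This leaves a polygon $\bar P$ with $N$ vertices, in which each double fan~$f$ has become a side $s_f := x_0x_{w+1}$. Replace the triangles on the sides of~$f$ by the single triangle $\Delta_f := x_0x_{w+1}a_f$ in~$T$, and by $\Delta'_f := x_0x_{w+1}b_f$ in~$T'$. The resulting pair $(\bar T, \bar T')$ is the \defn{core}. It has no common diagonal, and
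\begin{equation}
\label{eq:count}
n = N - 3 + w(F).
\end{equation}
The triangles $\Delta_f$ are pairwise distinct, since they lie in regions covered by disjoint sets of triangles of~$T$. In particular $|F| \le N-2$. The triangles $\Delta'_f$ are pairwise distinct as well.

Choose a vertex $m_f$ in each double fan~$f$. Following~\cite{Dor26}, the \defn{conflict graph} has node set~$F$, and an arrow $f \to g$ when $m_fa_f$ crosses $m_gb_g$. A set $S \subseteq F$ is \defn{acyclic} if it contains no directed cycle, and its complement is then a \defn{feedback set}. Let $\tau$ be the least weight of a feedback set.

\begin{lemma}
\label{lem:overlap}
For $f \ne g$, we have $f \to g$ if and only if the interiors of $\Delta_f$ and $\Delta'_g$ intersect.
\end{lemma}

\begin{proof}
The diagonal $m_fa_f$ runs through the interior of the union of $\Delta_f$ with the region of $P$ cut off by~$s_f$. The same holds for $m_gb_g$, $\Delta'_g$ and~$s_g$. The two cut-off regions overlap neither each other nor~$\bar P$. So if the diagonals cross, the triangles overlap. If they do not cross, then $m_g$ and $b_g$ lie in the same closed arc bounded by $m_f$ and~$a_f$. All vertices of $\Delta'_g$ then lie between an end of~$s_f$ and~$a_f$, so an edge of $\Delta_f$ separates the two triangles.
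\end{proof}

\subsection{The size of the core}

As in~\cite{STT88}, we think of a flip as a tetrahedron. It has six edges and four triangles, of which two are removed and two are created.

\begin{proposition}
\label{prop:core}
If $(T,T')$ is prime with excess~$e$, then $N \le 7e - 1$.
\end{proposition}

\begin{proof}
Fix a geodesic, of length $n+e$. By Lemma~\ref{lem:classical}\,(ii) applied to its subpaths, each diagonal is present during an interval of time, and hence so is each triangle. Therefore exactly $e$ diagonals outside~$\Sigma$ appear. We call them \defn{extra}. Each is created once and removed once.

Call a triangle \defn{outer} if it belongs to $T$ or~$T'$, and \defn{inner} otherwise. Each of the $2n+2$ outer triangles belongs to exactly one flip, and each inner triangle that appears belongs to exactly two. By primality, such a triangle is inner if and only if it has an extra edge. By Lemma~\ref{lem:K4}, every flip has an extra edge, and thus at most two outer triangles. Let $t_j$ be the number of flips with exactly $j$ outer triangles. From $t_0 + t_1 + t_2 = n+e$ and $t_1 + 2t_2 = 2n+2$, we get
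\[
t_1 + 2t_0 = 2e - 2.
\]

A flip with two outer triangles has exactly one extra edge~$ab$. Let $u$ be the number of these flips which create or remove their extra edge, so that $u \le 2e$. Call the other $t_2 - u$ \defn{slides}. The outer triangles $xya$ and $xyb$ of a slide are one removed and one created. So one is in~$T$ and the other in~$T'$, and $xy$ is a side of~$P$. The inner triangles of the slide are $abx$ and $aby$, each with exactly one extra edge.

Suppose that two slides share the inner triangle $abx$. Both have extra edge~$ab$, and they involve the two sides $xy$ and $xy'$ at~$x$. Say that $xya$ is in~$T$ and $xyb$ is in~$T'$. If $xy'a$ were in~$T'$, then $xa$ would be a common diagonal. So $xy'a$ is in~$T$ and $xy'b$ is in~$T'$, and $x$ is a fan vertex. Since $x$ determines $a$ and~$b$, the number $K$ of triangles shared by two slides is at most $w(F)$.

Every other inner triangle of a slide is shared with a flip that is not a slide. We bound the number of triangles with exactly one extra edge in such a flip. It is $2$ if the flip has two outer triangles, and at most $4$ if it has none. If it has exactly one outer triangle, then at least two of the three edges at the fourth vertex are extra, so the number is at most~$2$. Hence $2(t_2 - u) \le 2K + 2u + 2t_1 + 4t_0$, and
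\[
w(F) \ge K \ge n + e - 2u - 2t_1 - 3t_0 \ge n + e - 4e - 2(2e-2) = n - 7e + 4.
\]
We conclude by~\eqref{eq:count}.
\end{proof}

\subsection{Reduction to the core}

Let $S \subseteq F$. A path from $\bar T$ to $\bar T'$ is \defn{$S$-direct} if each side $s_f$ with $f \in S$ is touched by exactly one flip, and no flip touches two of these sides. Let $d_S$ be the least length of an $S$-direct path, or $\infty$ if there is none.

\begin{proposition}
\label{prop:formula}
We have
\[
\ex(T,T') = \min_{S \subseteq F} \big( d_S - (N-3) + w(F \ssm S) \big).
\]
Any $S$-direct path of length $\ell$ yields in polynomial time a path from $T$ to~$T'$ which has length $n + \ell - (N-3) + w(F \ssm S)$.
\end{proposition}

\begin{proof}
By~\eqref{eq:count}, the stated length equals $\ell + w(S) + 2w(F \ssm S)$.

Consider an $S$-direct path. For $f \notin S$, flip $x_1a_f, \dots, x_wa_f$ in this order into $x_0x_2, \dots, x_0x_{w+1}$. These $w_f$ flips cut off~$f$ by the diagonal~$s_f$. The same operation on~$T'$ triangulates the cut-off region in the same way. These flips, reversed in the case of~$T'$, form the beginning and the end of our path.

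In between, we follow the $S$-direct path, with the triangle on $s_f$ subdivided into a fan from its apex for each $f \in S$. No triangle has two of these sides, since it would be created or removed by a flip touching both. A flip touching none of them is performed as it is. The flip touching $s_f$ has vertices $x_0, x_{w+1}, a_f, b_f$, in this cyclic order up to reversing the numbering. We replace it by the $w_f+1$ flips of $x_ia_f$ into $x_{i+1}b_f$, for $i = 0, \dots, w$. This gives a path of the stated length.

Conversely, consider a geodesic from $T$ to~$T'$. We contract sides of double fans one at a time, until each double fan has a single side left. Vertices of~$\bar P$ keep their names. At any stage, the triangle on a side of~$f$ has apex~$a_f$ at the start of the path and $b_f$ at its end, so this side is touched at least once. Call it \defn{direct} if it is touched exactly once. Its apex is then $a_f$ or $b_f$ at all times. Such a triangle survives the contraction of any other side of a double fan, because $a_f$ and $b_f$ are not adjacent along~$P$ to the vertices of~$f$ and are not fan vertices. So a direct side stays direct.

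Treat the double fans one after the other. As long as $f$ has at least two sides and none is direct, contract one of them. Each such contraction removes at least two flips. If $f$ has a direct side while it still has at least two sides, put $f$ in~$S$, keep this side and contract the others. Each such contraction removes at least one flip. We end with a path from $\bar T$ to $\bar T'$ of length at most $d(T,T') - w(S) - 2w(F \ssm S)$, in which each $s_f$ with $f \in S$ is touched exactly once.

Suppose that one flip touches both $s_f$ and $s_g$, where $f$ entered $S$ before~$g$. If these sides were adjacent, they would share a triangle before or after the flip, giving $\Delta_f = \Delta_g$ or $\Delta'_f = \Delta'_g$. So they are opposite in its quadrilateral, and $s_g = a_fb_f$. When $g$ entered~$S$, the kept side of~$f$ was direct, so $a_fb_f$ was an edge of some triangulation of the current path. At that stage $g$ had at least two sides, so $a_fb_f$ was a diagonal separating them from $a_g$ and~$b_g$. Then no side of $g$ was direct, a contradiction. The final path is thus $S$-direct.
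\end{proof}

\begin{corollary}
\label{coro:tau}
If $d_S < \infty$, then $S$ is acyclic. Consequently $\tau \le \ex(T,T')$.
\end{corollary}

\begin{proof}
In an $S$-direct path, $\Delta_f$ is present until the flip touching~$s_f$, and $\Delta'_g$ is present from the flip touching~$s_g$ on. By Lemma~\ref{lem:overlap}, an arrow $f \to g$ in $S$ forces the first of these two distinct flips to precede the second. So $S$ is acyclic. The inequality follows from Proposition~\ref{prop:formula}, since $d_S \ge h(\bar T, \bar T') = N-3$.
\end{proof}

\begin{example}
Let the core be the two triangulations of a quadrilateral, with double fans $f$ and~$g$ on two opposite sides. Then $f \to g \to f$, and $d_{\{f\}} = d_{\{g\}} = 1$. The excess is $\min(w_f,w_g)$. Hence the excess is not bounded in terms of~$N$ alone.
\end{example}

\subsection{Algorithms}

\begin{proof}[Proof of Theorem~\ref{theo:exact}]
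By Proposition~\ref{prop:split}, we may assume that the pair is prime and $n \ge 2$. Fix $S \subseteq F$. In the flip graph of~$\bar P$, allow only the flips that touch no side $s_f$ with $f \in S$, and those that touch exactly one and change $\Delta_f$ into~$\Delta'_f$. The allowed paths from $\bar T$ to $\bar T'$ are exactly the $S$-direct paths, so a breadth-first search finds a shortest one. There are at most $2^N$ sets~$S$ and at most $4^N$ triangulations of~$\bar P$, and $N < 7e$ by Proposition~\ref{prop:core}. Proposition~\ref{prop:formula} then gives a geodesic.
\end{proof}

The exponent in fact depends only on the largest excess of a prime piece.

\begin{corollary}
For $k \ge 1$, the question whether a pair has excess at most~$k$ reduces in polynomial time to the same question for a pair with $O(k^2)$ vertices.
\end{corollary}

\begin{proof}
Split the pair into prime pieces and discard those with at most four vertices. If the cores have more than $7k$ vertices in total, the answer is no. Otherwise, shorten each double fan of weight greater than $k+1$ to weight $k+1$. This does not change the cores. In Proposition~\ref{prop:formula}, a term is either unchanged, or exceeds~$k$ both before and after. Finally, glue the pieces along sides, which become common diagonals.
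\end{proof}

\section{Approximation}
\label{sec:approximation}

\subsection{Strategy}

By Proposition~\ref{prop:formula}, we need an acyclic set $S$ whose complement is light, and an $S$-direct path of length $O(N)$. They are provided by the following two statements.

\begin{proposition}
\label{prop:direct}
For any acyclic set $S$, an $S$-direct path of length at most $25(N-2)$ can be computed in polynomial time.
\end{proposition}

\begin{proposition}
\label{prop:feedback}
A feedback set of weight at most $4\tau$ can be computed in polynomial time.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{theo:approximation} and~\ref{theo:structure}]
Consider a prime pair with $n \ge 2$ and excess~$e$. Proposition~\ref{prop:core} and Corollary~\ref{coro:tau} give $N \le 7e$ and $\tau \le e$. For any acyclic set~$S$, Propositions~\ref{prop:formula} and~\ref{prop:direct} give a path of length at most $n + 24N + w(F \ssm S)$. An optimal~$S$ shows that $e \le 24N + \tau$. The complement of the set given by Proposition~\ref{prop:feedback} yields a path of length at most $n + 24N + 4\tau \le n + 172e$. Proposition~\ref{prop:split} extends this bound to all pairs.
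\end{proof}

\subsection{Direct paths of linear length}

We first move from $\bar T$ to $\bar T'$ through dissections of~$\bar P$, and then fill their cells in a canonical way. The filling is a cyclic version of the randomized search trees of R.~Seidel and C.~Aragon~\cite{SA96}.

Fix a total order on the vertices of~$\bar P$. For a cell~$C$, let $\can(C)$ be the triangulation obtained by repeatedly cutting off an ear at the lowest remaining vertex. By induction on the number of vertices, a diagonal $uv$ of~$C$ belongs to $\can(C)$ if and only if $u$ and $v$ are the two highest vertices of one of the two closed arcs of~$C$ that they bound. The \defn{size} of a cell is its number of vertices minus~$2$. Set
\[
\gamma(k) := \sum_{i=1}^k \frac{4}{i+1}.
\]

\begin{lemma}
\label{lem:oneSplit}
Let a diagonal $pq$ split $C$ into cells $C_1$ and $C_2$, where $C_1$ has size~$k$. For a uniformly random order, $\can(C)$ can be transformed into $\can(C_1) \cup \{pq\} \cup \can(C_2)$ by an expected number of at most $2\gamma(k)$ flips inside~$C$.
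\end{lemma}

\begin{proof}
By the criterion above, a diagonal of $\can(C)$ that does not cross~$pq$ belongs to the new triangulation. By Lemma~\ref{lem:classical}\,(i), we thus need at most two flips for each diagonal $uv$ of $\can(C)$ that crosses~$pq$. Its ends are the two highest vertices of an arc through~$p$ or of an arc through~$q$. Suppose that $u$ is $i$ steps from~$p$ in~$C_1$ and $v$ is $j$ steps from~$p$ in~$C_2$. The arc through~$p$ has $i+j+1$ vertices. The expected number of diagonals of the first kind is therefore at most
\[
\sum_{i=1}^k \sum_{j \ge 1} \frac{2}{(i+j)(i+j+1)} = \frac{\gamma(k)}{2}.
\]
The same bound holds for~$q$.
\end{proof}

\begin{lemma}
\label{lem:allSplits}
Insert the diagonals of a triangulation one by one, in any order, into a polygon of size~$t$. Let $k_r$ be the smaller size of the two cells created by the $r$-th insertion. Then $\sum_r \gamma(k_r) \le 4t$.
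\end{lemma}

\begin{proof}
Sizes add up when a cell is split. By induction, a cell of size $t' \ge i$ thus contains at most $t'/i - 1$ insertions with $k_r \ge i$. Hence $\sum_r \gamma(k_r) \le \sum_{i \ge 1} \frac{4}{i+1} \cdot \frac{t}{i} = 4t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:direct}]
Order $S$ so that all its arrows go forward. We treat its elements in this order. The \defn{protected} triangles are the $\Delta'_g$ for the elements $g$ already treated, and the $\Delta_g$ for the others. Starting from~$\bar T$, first delete one by one the diagonals that are not edges of protected triangles. Between two treatments, the dissection will always consist of the edges of the protected triangles.

To treat~$f$, write $a = a_f$, $b = b_f$ and $s_f = xy$, where $x,y,a,b$ are in cyclic order. We claim that no edge of a protected triangle other than $\Delta_f$ crosses $xa$ or~$yb$. Indeed, if $g$ comes after~$f$, then $\Delta_g$ and $xa$ both belong to~$\bar T$, and $\Delta_g$ does not overlap $\Delta'_f$ by Lemma~\ref{lem:overlap}. The case where $g$ comes before~$f$ is symmetric. A chord crossing the boundary of the quadrilateral $xyab$ crosses one of its two diagonals. So no edge of the current dissection crosses $xb$ or~$ab$. Moreover, $xa$ is an edge of no protected triangle other than~$\Delta_f$, since it crosses~$yb$. We can thus proceed as follows:
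\begin{enumerate}[(1)]
\item insert $xb$, unless it is already an edge;
\item insert $ab$, unless it is already an edge;
\item flip $xa$ into $yb$, which replaces $\Delta_f$ by $\Delta'_f$;
\item delete $ab$, if it was inserted in~(2);
\item delete $ya$, if it is a diagonal that is no longer an edge of a protected triangle.
\end{enumerate}
When all of $S$ has been treated, insert one by one the missing diagonals of~$\bar T'$.

Fill every cell canonically, and perform each insertion or deletion by the flips of Lemma~\ref{lem:oneSplit}, reversed for a deletion. These flips take place in cells with at least four vertices, so they do not affect the protected triangles. Step~(3) affects no protected triangle other than~$\Delta_f$. We therefore obtain an $S$-direct path.

We now bound its expected length for a random order, with $t = N-2$. In steps (2) and~(4), one of the two cells is a triangle. So steps (2), (3) and~(4) cost at most $1 + 4\gamma(1) = 9$ flips on average for each $f \in S$. Apart from steps (2) and~(4), each diagonal of~$\bar T'$ enters the dissection once and stays. When it is inserted, the two cells that it creates are contained in the two cells that it creates among the diagonals of~$\bar T'$ which entered before. By Lemmas~\ref{lem:oneSplit} and~\ref{lem:allSplits}, these insertions cost at most $8t$ flips on average in total. Reversing time, so do the deletions of diagonals of~$\bar T$. Since $|S| \le t$, the expected length is at most~$25t$.

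Finally, the sequence of dissections does not depend on the order of the vertices. Our bound on the length is a sum of polynomially many indicators of events of the form ``$u$ and $v$ are the two highest elements of a given set''. Their probabilities, conditioned on the list of the $j$ highest vertices, are easy to compute. Choosing the vertices from the top down by the method of conditional expectations gives a path of length at most~$25t$.
\end{proof}

\subsection{Feedback sets in the conflict graph}

The conflict graph can be dense, but we reduce its feedback problem to planar graphs, where the following result applies.

\begin{theorem}[M.~Goemans and D.~Williamson~\cite{GW98}]
\label{theo:GW}
Given a planar directed graph with non-negative node weights, one can compute in polynomial time a set of nodes that meets all directed cycles and whose weight is at most three times the minimum.
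\end{theorem}

Cut the boundary of~$P$ open into a line. The diagonals $m_fa_f$ and $m_fb_f$ become intervals $R_f$ and~$B_f$. Where several of them share an apex, separate their ends slightly so that they do not cross. All the points $m_f$, $a_f$, $b_f$ are now distinct, and two intervals with distinct ends \defn{cross} if exactly one end of each lies inside the other. Here and below, \defn{inside} refers to the interior. No two intervals $R_f$ cross, no two intervals $B_f$ cross, and $f \to g$ if and only if $f \ne g$ and $R_f$ crosses~$B_g$.

Call $f$ \defn{growing} if $R_f \subset B_f$, and \defn{shrinking} if $B_f \subset R_f$. It may be neither. These are the types called below, above and crossing in~\cite{BKUV25, Dor26}. Exchanging $T$ and~$T'$ reverses all arrows and exchanges growing with shrinking.

\begin{lemma}
\label{lem:trap}
Every feedback set meets every directed path from a growing node to a shrinking node.
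\end{lemma}

\begin{proof}
Suppose that the nodes of a path $f_0 \to \dots \to f_k$ form an acyclic set, and that $f_0$ is growing. We show by induction that $B_{f_i}$ and $R_{f_i}$ lie inside $B_{f_0}$ for all $i \ge 1$. We have $R_{f_{i-1}} \subset B_{f_0}$, by assumption if $i = 1$ and by induction otherwise. Since $B_{f_i}$ crosses $R_{f_{i-1}}$, it has an end inside~$B_{f_0}$, and therefore lies inside~$B_{f_0}$. In particular, the end $m_{f_i}$ of $R_{f_i}$ is inside~$B_{f_0}$. But $R_{f_i}$ does not cross $B_{f_0}$, as the arrow $f_i \to f_0$ would close a cycle. So $R_{f_i}$ lies inside~$B_{f_0}$.

Symmetrically, if $f_k$ is shrinking, then $B_{f_0}$ lies inside~$R_{f_k}$. These two inclusions are incompatible.
\end{proof}

\begin{lemma}
\label{lem:planar}
Let $W \subseteq F$ contain no shrinking node. One can construct in polynomial time a planar directed graph $H$, whose nodes include~$W$, such that for all $X \subseteq W$ the graph $H - X$ is acyclic if and only if $W \ssm X$ is acyclic.
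\end{lemma}

\begin{proof}
For distinct $f,g \in W$, write $f \Rightarrow g$ if at least one end of $B_g$ is inside~$R_f$. This relation contains~$\to$. We claim that a subset of $W$ containing a $\Rightarrow$-cycle also contains a $\to$-cycle. Take a shortest $\Rightarrow$-cycle in this subset, and suppose that it has a step $f \Rightarrow g$ with $f \not\to g$. Then both ends of $B_g$ are inside~$R_f$. One of them is~$m_g$, so $R_g$ lies inside~$R_f$. Let $g'$ follow $g$ on the cycle. An end of $B_{g'}$ is inside~$R_g$, hence inside~$R_f$. If $g' \ne f$, then $f \Rightarrow g'$ shortens the cycle. If $g' = f$, then $b_f$ is inside~$R_f$, so $f$ is shrinking. Both are impossible, which proves the claim.

For each $f \in W$, draw $R_f$ as a semicircle above the line and $B_f$ as a semicircle below it. Place the node $f$ at the point~$m_f$, an auxiliary node $\beta_f$ at the point~$b_f$, and an auxiliary node $\rho_f$ at the top of the semicircle~$R_f$. The graph $H$ has the following arrows:
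\begin{itemize}
\item from $\beta_f$ to $f$, drawn along $B_f$, and from $f$ to $\rho_f$, drawn along~$R_f$;
\item from $\rho_f$ to $\rho_g$, when $R_f$ is the smallest upper interval strictly containing~$R_g$;
\item from $\rho_f$ to each node on the line such that $R_f$ is the smallest upper interval having this node inside it.
\end{itemize}
The arrows leaving $\rho_f$ can be drawn as a star in the region above the line that lies below the semicircle $R_f$ and above the semicircles it encloses. So $H$ is planar.

The auxiliary nodes alone carry no cycle. For $f,g \in W$, there is a non-trivial path from $f$ to~$g$ whose internal nodes are auxiliary if and only if $m_g$ or $b_g$ is inside~$R_f$. This never happens for $g = f$, since $f$ is not shrinking. Thus $H - X$ has a cycle if and only if $W \ssm X$ contains a $\Rightarrow$-cycle, and the claim concludes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:feedback}]
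By a maximum flow computation, find a set $Z \subseteq F$ of least weight that meets all directed paths from a growing node to a shrinking node. It may contain ends of these paths. By Lemma~\ref{lem:trap}, $w(Z) \le \tau$.

After deleting~$Z$, each strongly connected component $W$ has no shrinking node or no growing node. Apply Lemma~\ref{lem:planar} to~$W$, exchanging $T$ and~$T'$ in the second case, and give the weight $3w(W)+1$ to the auxiliary nodes. Theorem~\ref{theo:GW} then returns a subset of~$W$ that meets all cycles of~$W$ and has at most three times the least possible weight. The components are disjoint, so these subsets have total weight at most~$3\tau$. Together with~$Z$, they form a feedback set.
\end{proof}

\begin{remark}
Returning the shorter of the paths given by Theorem~\ref{theo:approximation} and Lemma~\ref{lem:classical}\,(i) approximates the distance itself within the factor $344/173 < 2$. The point of Theorem~\ref{theo:approximation} is rather that its ratio $1 + O(e/h)$ tends to~$1$ as the distance approaches the trivial bound.
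\end{remark}

\section{Extension to graph associahedra}
\label{sec:graphs}

Let $G$ be a connected graph on $n+1$ vertices. A \defn{tube} is a non-empty set of vertices inducing a connected subgraph. Two tubes are \defn{compatible} if they are nested, or disjoint and non-adjacent. The vertices of the graph associahedron are the \defn{maximal tubings}, that is, the sets of $n+1$ pairwise compatible tubes. A flip exchanges one tube for another one, incompatible with it. We use two facts from~\cite{MP15}. First, the new tube is a connected component of $G[t \ssm \{v\}]$, for some tube $t$ of the current tubing and some vertex~$v$. Second, the diameter is at most~$\binom{n+1}{2}$.

\begin{proof}[Proof of Theorem~\ref{theo:graphs}]
Consider a geodesic from $T$ to~$T'$, of length $h+e$. Call a flip \defn{ordinary} if it is both the first removal of a tube of $T \ssm T'$ and the last creation of a tube of $T' \ssm T$. Call it \defn{special} otherwise. Each of the two conditions holds for exactly $h$ flips, so at most $2e$ flips are special.

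We guess the ordered list of the special flips, recording for each of them the removed tube, the created tube, and which of the two conditions it satisfies. Every tube on the geodesic belongs to $T \cup T'$ or has been created by a special flip. By the two facts above, there are thus $n^{O(e)}$ lists to try.

The list determines the set of tubes removed by the ordinary flips and the set of tubes created by them. Let the $i$-th ordinary flip replace $t_i$ by~$t'_i$. Then $t_i$ is incompatible with~$t'_i$, and compatible with $t'_j$ for $j < i$, since both are present just after the $j$-th ordinary flip. The incompatibility graph between the two sets is therefore triangular and has a unique perfect matching, which we compute. We now know all the flips, and it remains to order them.

A \defn{life} of a tube is a maximal period during which it is present. Among the flips involving a given tube, only the first and the last can be ordinary. So we know all lives, together with the flips that begin and end them. For two lives of equal or incompatible tubes, we also know which comes first. Indeed, a life that includes $T$ comes first, a life that includes $T'$ comes last, and in the remaining case both begin with special flips. Require that each life begins before it ends, and that in each such pair the first life ends no later than the second begins. The geodesic satisfies these precedence constraints, so topological sorting finds an order of the flips that satisfies them. In any such order, the tubes present at each step are $n+1$ distinct compatible tubes. We thus obtain a path of length $h+e$.

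It suffices to run this procedure for $e = 0, 1, 2, \dots$ until it returns a valid path of length~$h+e$.
\end{proof}

The proofs of Theorems~\ref{theo:exact} and~\ref{theo:approximation} use the planar geometry of triangulations and Lemma~\ref{lem:classical}\,(ii), which fails for general graphs~\cite{MP15}. We therefore leave the following question open.

\begin{question}
Is the distance in arbitrary graph associahedra fixed-parameter tractable with respect to the excess? Is it so for tree associahedra?
\end{question}

\end{document}
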